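\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bs}{\overline{s}}
\newcommand{\bN}{\overline{N}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Graded division algebras of countable dimension]{Simple Real Graded Division Algebras of Countable Dimension}
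\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the classification, up to equivalence, of simple real graded division algebras with abelian grading group from finite-dimensional algebras to locally finite algebras of countable dimension. Apart from Pauli gradings, there are exactly thirteen infinite-dimensional classes. We classify the Pauli gradings whose support has no element of order $p^4$ for any prime $p$, and prove that this bound is sharp: equivalence is not Borel in exponent $p^4$, and is Borel complete in exponent $p^5$.
\end{abstract}

\maketitle

\section{Introduction}

An associative unital algebra $R=\bigoplus_{g\in G}R_g$, graded by a group $G$, is a \textit{graded division algebra} if its nonzero homogeneous elements are units. These algebras take the place of division rings in the graded Wedderburn--Artin theorem \cite[Chapter 2]{EK}. Those which are simple as ungraded algebras are the ones needed to describe gradings on simple algebras.

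Suppose that $G$ is abelian and $R$ is simple and finite-dimensional. The complex case goes back to \cite{BSZ}. The real case was settled up to equivalence by Bahturin and Zaicev \cite[Theorem 3.1]{BZ16} and, independently and also up to isomorphism, by Rodrigo-Escudero \cite{R}. (Family 2(d) of \cite{R} has to be added to the list in the first preprint version of \cite{BZ16}.) Either $R$ is a tensor product of a few small building blocks, or it carries a Pauli grading, that is, a division grading over $\C$. A Pauli grading is determined by its support, which can be any finite abelian group of the form $A\times A$.

Later work removed the assumption of simplicity \cite{BZ18,BEK} and treated other fields \cite{BEK,EK21}, still in finite dimension. In infinite dimension, \cite{BEK} describes twisted group algebras of finitely generated abelian groups, and \cite{KY} classifies direct limits of matrix algebras graded by a finite abelian group. Neither covers infinite torsion supports.

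Here we replace finite dimension by local finiteness and countable dimension, so that $G$ may be any countable torsion abelian group. The main results are stated in Section \ref{smain}.

Theorem \ref{treal} classifies all infinite-dimensional algebras of this kind other than the Pauli ones. There are thirteen, and three of them are not tensor products of finite-dimensional graded algebras. Theorem \ref{tpauli} classifies the Pauli gradings whose support has no element of order $p^4$. For each prime $p$ one needs eight building blocks, five of them infinite-dimensional. Theorem \ref{tsupp} determines, with no restriction on the exponent, which groups are supports of Pauli gradings and which of them determine the grading. Theorem \ref{tsharp} shows that the restriction in Theorem \ref{tpauli} cannot be relaxed. In exponent $p^4$ no countable set of building blocks suffices and equivalence is not a Borel relation. In exponent $p^5$ the problem is as hard as isomorphism of countable graphs. We do not know whether this last statement already holds in exponent $p^4$.

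The reduction to the case $R_e=\R$ in Section \ref{sreal} follows \cite{BZ16,R}. That case is closely related to Newman's work on countable nilpotent groups with cyclic centre and derived subgroup of prime order \cite{N}. Most of the new work concerns alternating forms on countable $p$-groups. Finite groups with such forms are studied in \cite{TA}, and self-dual locally compact ones in \cite{PSV}; an infinite discrete group is never self-dual. We adapt to $p$-groups the back-and-forth method used for forms over fields by Kaplansky \cite{Kap} and Gross \cite{Gr}. The result in exponent $p^5$ relies on a theorem of Laskowski and Ulrich \cite{LU}.

\section{Preliminaries}\label{spre}

Algebras are real, associative and unital, and grading groups are abelian. The word \textit{countable} includes finite, and $\infty$ stands for $\aleph_0$. Two graded algebras are \textit{equivalent}, written $R\sim R'$, if some algebra isomorphism maps the homogeneous components of one onto those of the other.

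The support of a graded division algebra is a subgroup, and we take it to be the whole grading group. We have $R_g=R_eu$ for every nonzero $u\in R_g$. An equivalence of graded division algebras induces an isomorphism of their supports, so it is a weak isomorphism in the sense of \cite{BZ16}.

\subsection{Basic properties of division gradings}
The following facts are known; for the last one see \cite{J}.

\begin{lemma}\label{lbasic}
Let $R$ be a graded division algebra of countable dimension with support $G$.
\begin{enumerate}
\item $R_e$ is isomorphic to $\R$, $\C$ or $\HH$.
\item $R$ is locally finite if and only if $G$ is a torsion group.
\item $R$ is simple if and only if its centre $Z(R)$ is a field.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in R_e$ were transcendental, the uncountably many elements $(x-\lambda)^{-1}$, $\lambda\in\R$, would be linearly independent. So $R_e$ is an algebraic division algebra, and Frobenius' theorem gives (1). Finite subgroups of $G$ therefore support finite-dimensional subalgebras, whereas a nonzero element whose degree has infinite order is transcendental. This gives (2).

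The centre of a simple algebra is a field. For the converse, choose in a nonzero ideal an element $a\ne0$ with as few nonzero components as possible. We may assume $a_e=1$. For homogeneous $u\neq 0$, the element $uau^{-1}-a$ lies in the ideal and has fewer components, so it vanishes. Thus $a$ is central, and it is invertible if $Z(R)$ is a field.
\end{proof}

From now on $R$ denotes a \textit{simple, locally finite graded division algebra of countable dimension}. Its centre is a graded subalgebra isomorphic to $\R$ or $\C$. We call $R$ a \textit{Pauli algebra} if $Z(R)=R_e\cong\C$. If $Z(R)\cong\C$ and $R$ is not Pauli, then $Z(R)\cap R_e=\R$. In that case a central element $i$ with $i^2=-1$ is homogeneous, and its degree $f$ has order $2$.

\subsection{Tensor products}\label{sstensor}
A tensor product of graded algebras is graded by the direct sum of the grading groups. An infinite tensor product is the union of its finite subproducts. Products are taken over $\R$ unless stated otherwise.

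If $F\subset Z(R)$ is a field and $A$ is a finite-dimensional central simple $F$-subalgebra of $R$, then $R=A\ot_FS$, where $S$ is the centralizer of $A$, and $Z(S)=Z(R)$. If $A$ is graded, then $S$ is a graded division algebra, and it is simple by Lemma \ref{lbasic}.

\subsection{Pauli gradings and symplectic groups}\label{sspauli}
Supports of Pauli algebras will be written additively. A \textit{form} on an abelian group $T$ is a biadditive map $b:T\times T\to\QQ/\ZZ$ with $b(x,x)=0$ for all $x$. A \textit{symplectic group} is a countable torsion abelian group with a nondegenerate form. We identify $\frac1p\ZZ/\ZZ$ with $\FF_p$.

A Pauli algebra is a complex twisted group algebra $\bigoplus_{x\in T}\C X_x$, and
\[
X_xX_y=\exp(2\pi i\,b(x,y))X_yX_x
\]
for a form $b$. Since $\C^\times$ is divisible, $H^2(T,\C^\times)\cong\mathrm{Hom}(\Lambda^2T,\C^\times)$. So every form on $T$ comes from exactly one complex graded algebra $P(T,b)$, up to isomorphism. The centre of this algebra is supported on the radical of $b$. By Lemma \ref{lbasic}, the Pauli algebras are exactly the algebras $P(T)=P(T,b)$ with $(T,b)$ symplectic.

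An equivalence is either linear or antilinear over $\C$, and the complex conjugate of $P(T,b)$ is $P(T,-b)$. Hence
\begin{equation}\label{eequiv}
P(T,b)\sim P(T',b')\iff (T,b)\text{ is isometric to }(T',b')\text{ or }(T',-b').
\end{equation}
Orthogonal direct sums, denoted by $\perp$, correspond to tensor products over $\C$. Every symplectic group is the orthogonal sum of its primary components $T_p$. We write $T^{(m)}$ for the sum of $m$ copies of $T$, orthogonal if $T$ carries a form.

For a fixed prime $p$, let $H_k$ be the group $\ZZ_{p^k}^2$ with basis $x,y$ and $b(x,y)=1/p^k$. Then $P(H_k)$ is $M_{p^k}(\C)$, graded by the clock and shift matrices.

We use the following standard facts \cite{TA,Kap,Gr}. A finite nondegenerate subgroup is an orthogonal summand. A finite symplectic $p$-group is an orthogonal sum of groups $H_k$. A symplectic group of exponent $p$ is isometric to some $H_1^{(h)}$, that is, it has a symplectic basis. Two vector spaces of countable dimension with a nondegenerate pairing have dual bases.

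A linear functional on a symplectic $\FF_p$-space $V$ is \textit{inner} if it equals $b(\cdot,v)$ for some $v\in V$. An inner functional vanishes on all but finitely many vectors of any symplectic basis.

\subsection{Ulm spaces}\label{ssulm}
Put $T[m]=\{x\in T\mid mx=0\}$. By Pr\"ufer's theorems, a countable abelian $p$-group with $\bigcap_kp^kT=0$ is a direct sum of cyclic groups \cite[\S17]{F}. This applies to every symplectic $p$-group, because $p^kT$ is orthogonal to $T[p^k]$. Thus $T=\bigoplus_{k\ge1}M_k$, where $M_k$ is a direct sum of cyclic groups of order $p^k$. The symbol $M_k$ has this meaning whenever we discuss $p$-groups. The sum need not be orthogonal.

The $\FF_p$-space
\[
U_k=T[p^k]\big/\bigl(T[p^{k-1}]+p(T[p^{k+1}])\bigr)\cong M_k/pM_k
\]
carries the form $b_k$ induced by $p^{k-1}b$. Let $Q_k$ be the radical of $b_k$. Then $p^{k-1}b$ also induces a pairing
\[
c_k:Q_k\times Q_{k+1}\to\FF_p .
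\]
Indeed, let $x\in T[p^k]$ and $y\in T[p^{k+1}]$ represent elements of the two radicals. Adding an element of $T[p^{k-1}]$ to $x$, or an element of $pT$ to $y$, does not change $p^{k-1}b(x,y)$. Adding $px'$ to $x$, with $x'\in T[p^{k+1}]$, changes it by $b_{k+1}(x',y)=0$. Adding $y'\in T[p^k]$ to $y$ changes it by $b_k(x,y')=0$.

All these objects are compatible with arbitrary orthogonal sums.

\section{Building blocks. Main theorems}\label{smain}

We recall the finite-dimensional blocks of \cite{BZ16}. The algebra $\HH$ has the trivial grading, and $\C^{(2)}=\R\oplus\R i$ is graded by $\ZZ_2$. Each of the other blocks is generated by two anticommuting homogeneous elements $x,y$. Its support is the direct product of the cyclic groups generated by their degrees.
\[
\begin{array}{l|l|c}
\text{algebra}&\text{relations}&\text{orders of }\deg x,\ \deg y\\ \hline
M_2^{(4)}&x^2=y^2=1&2,\ 2\\
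\HH^{(4)}&x^2=y^2=-1&2,\ 2\\
M_2^{(8)}&x^4=-1,\ y^2=1&4,\ 2\\
M_2^{(2)}&x^2=1,\ y^2=-1&2,\ 1\\
M_2(\C,\ZZ_4)&x^4=-1,\ y^2=-1&4,\ 1
\end{array}
\]

Put $\cD=(M_2^{(4)})^{\ot\infty}$. Let $\cE$ be generated by $i$ and $x_k,y_k$, $k\in\NN$, subject to
\[
i^2=-1,\qquad x_k^2=i,\qquad y_k^2=1,\qquad x_ky_k=-y_kx_k,
\]
where all other pairs of generators commute. Grade it by the abelian group with generators $f=\deg i$, $\alpha_k=\deg x_k$, $\beta_k=\deg y_k$ and relations $f^2=\beta_k^2=e$, $\alpha_k^2=f$. As an algebra, $\cE$ is a tensor product over $\C$ of copies of $M_2(\C)$. Each component is spanned by one invertible monomial.

\begin{theorem}\label{treal}
Let $R$ be a simple, locally finite real graded division algebra of countably infinite dimension with abelian support. If $R$ is not a Pauli algebra, then it is equivalent to exactly one of the following thirteen algebras:
\[
\begin{array}{lll}
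R_e\cong\R:&\mathrm{(i)}&\cD;\\
&\mathrm{(ii)}&\C^{(2)}\ot\cD;\\
&\mathrm{(iii)}&M_2^{(8)}\ot\cD;\\
&\mathrm{(iv)}&\cE;\\[2pt]
R_e\cong\C:&\textup{(v)--(viii)}&M_2^{(2)}\ot S,\text{ where $S$ is one of \textup{(i)--(iv)}};\\
&\mathrm{(ix)}&M_2(\C,\ZZ_4)\ot\cD;\\[2pt]
R_e\cong\HH:&\textup{(x)--(xiii)}&\HH\ot S,\text{ where $S$ is one of \textup{(i)--(iv)}}.
\end{array}
\]
\end{theorem}

\begin{proof}
We check here that the list has no repetitions. Its completeness is proved in Section \ref{sreal}.

Each listed algebra is a graded division algebra with centre $\R$ or $\C$, hence is simple. Those with centre $\R$ are $\cD$, $M_2^{(2)}\ot\cD$ and $\HH\ot\cD$, and they have different identity components.

For the others, let $K$ be the support of the centralizer of $R_e$. Homogeneous elements of this centralizer commute up to signs, which define a symplectic form on the $\FF_2$-space $V=K/\langle f\rangle$. The rule $g^2=f^{\vp(g)}$ defines a linear functional $\vp$ on $V$. For $S$, $M_2^{(2)}\ot S$ and $\HH\ot S$, this functional is zero if $S$ is (ii), nonzero and inner if $S$ is (iii), and not inner if $S$ is (iv). It is zero for (ix).

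Together with $R_e$, this separates all the algebras except (ix) and $M_2^{(2)}\ot\C^{(2)}\ot\cD$. Of these two, only (ix) has elements of order $4$ in its support.
\end{proof}

The new blocks for Pauli algebras come from one construction. Let $M$ be a countable group with $p^nM=0$ and a form $b$, possibly degenerate. Choose a basis of $M$, that is, generators of a decomposition into nonzero cyclic summands. For each basis element $z$, of order $o(z)$, take a copy of $H_n^{(\infty)}$ with standard generators $x_{z,j},y_{z,j}$, $j\in\NN$. Let $F$ be the orthogonal sum of these copies. Extend the forms on $M$ and $F$ to
\[
M^{[n]}=M\oplus F\qquad\text{by}\qquad b(z,x_{z,j})=1/o(z)\quad(j\in\NN),
\]
all other products between the generators of $M$ and those of $F$ being zero. For $M=0$ we put $M^{[n]}=F=H_n^{(\infty)}$.

\textit{No nonzero element of $M^{[n]}$ is orthogonal to $F$.} Indeed, suppose that $\sum a_zz+u$, with $u\in F$, is orthogonal to $F$. Its product with $x_{z,j}$ is $a_z/o(z)$ for large $j$. So all $a_zz$ vanish, and then $u=0$. In particular, $M^{[n]}$ is symplectic.

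Let $z$ have order $p$ and $w$ have order $p^2$. Define
\begin{align*}
&B_1=\langle z\rangle^{[2]},\qquad B_2=\langle z\rangle^{[3]},\qquad B_3=\langle w\rangle^{[3]},\\
&B_4=(\langle z\rangle\oplus\langle w\rangle)^{[3]},\quad\text{where } b(z,w)=1/p,\\
&B_5=(\langle w\rangle\oplus H_1^{(\infty)})^{[3]},\quad\text{where } b(w,x_j)=1/p,\ b(w,y_j)=0\text{ for all }j.
\end{align*}
In the last line, $x_j,y_j$ are the standard generators of $H_1^{(\infty)}$.

\begin{theorem}\label{tpauli}
Let $R$ be a Pauli algebra whose support has no element of order $p^4$ for any prime $p$. Then $R$ is equivalent to the tensor product over $\C$ of algebras $P(T_p)$, one for each prime, where
\begin{equation}\label{enormal}
T_p=H_1^{(h_1)}\perp H_2^{(h_2)}\perp H_3^{(h_3)}\perp B_1^{(m_1)}\perp\dots\perp B_5^{(m_5)}.
\end{equation}
The multiplicities depend on $p$, lie in $\{0,1,2,\ldots,\infty\}$, and are subject only to
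\begin{equation}\label{econv}
m_5\ne0\Rightarrow h_1=0,\qquad m_1\ne0\Rightarrow h_2=0,\qquad m_2+\dots+m_5\ne0\Rightarrow h_3=0.
\end{equation}
Two such products are equivalent if and only if all their multiplicities coincide.
\end{theorem}

\begin{proof}
Existence is proved in Subsection \ref{ssp3}. Here we recover the multiplicities from $T=T_p$.

Let $K_1\subset Q_1$ and $K_2\subset Q_2$ be the two kernels of $c_1$. Let $O_1\subset K_1$ be the image in $U_1$ of $\{x\in T[p]\mid b(x,T[p^2])=0\}$. Let $O_2\subset K_2$ be the image in $U_2$ of $\{y\in T[p^2]\mid b(T[p],y)=0\}$. The five numbers
\[
\dim K_1/O_1,\qquad \dim O_1,\qquad \dim O_2,\qquad \dim Q_1/K_1,\qquad \dim K_2/O_2
\]
are additive over orthogonal sums and do not change when $b$ is replaced by $-b$. They vanish on each $H_k$, where $Q_1=Q_2=0$. For the other blocks the definitions give these dimensions:
\[
\begin{array}{c|ccc|ccc}
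&Q_1&K_1&O_1&Q_2&K_2&O_2\\ \hline
B_1&1&1&0&0&0&0\\
B_2&1&1&1&0&0&0\\
B_3&0&0&0&1&1&1\\
B_4&1&0&0&1&0&0\\
B_5&0&0&0&1&1&0
\end{array}
\]
In $B_1$ we have $O_1=0$ because $T=T[p^2]$ is nondegenerate. In $B_5$ we have $O_2=0$ because every representative of the class of $w$ has product $1/p$ with almost all $x_j$.

So the five numbers are $m_1,\ldots,m_5$, in this order. Whenever \eqref{econv} does not force $h_k=0$, we have $2h_k=\dim U_k/Q_k$. Uniqueness now follows from \eqref{eequiv}.
\end{proof}

\begin{theorem}\label{tsupp}
A countable torsion abelian group $T$ is the support of a Pauli algebra if and only if, for each prime $p$,
\[
T_p\cong\bigoplus_{k\ge1}\ZZ_{p^k}^{(r_k)},\qquad\text{with $r_k$ even whenever }\sum_{l\ge k}r_l<\infty .
\]
This algebra is unique up to equivalence if and only if, for each $p$, either $T_p$ is finite or there is $n$ such that $r_n=\infty$, $\sum_{k>n}r_k<\infty$ and $\sum_{k<n}r_k\le1$.
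\end{theorem}

To state the last result, describe a symplectic group on the set $\NN$ by the tables of $+$ and $b$. The groups killed by $p^n$ form a Borel subset $\cS(p^n)$ of $\NN^{\NN\times\NN}\times(\QQ/\ZZ)^{\NN\times\NN}$, where $\NN$ and $\QQ/\ZZ$ are discrete. We view equivalence of Pauli algebras as a relation on $\cS(p^n)$. It has countably many classes for $n\le3$, by Theorem \ref{tpauli}.

Following \cite{FS}, we call this relation \textit{Borel complete} if there is a Borel map from graphs on $\NN$ to $\cS(p^n)$ such that two graphs are isomorphic exactly when their images are equivalent.

\begin{theorem}\label{tsharp}
Let $p$ be any prime.
\begin{enumerate}
\item There is no countable family of Pauli algebras such that every Pauli algebra with support of exponent $p^4$ is equivalent to a tensor product over $\C$ of copies of its members.
\item The group $(\ZZ_p\oplus\ZZ_{p^2}\oplus\ZZ_{p^3}\oplus\ZZ_{p^4})^{(\infty)}$ supports $2^{\aleph_0}$ pairwise inequivalent Pauli algebras. Equivalence on $\cS(p^4)$ is not a Borel relation.
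\item Equivalence on $\cS(p^5)$ is Borel complete.
\end{enumerate}
\end{theorem}

\section{Two lemmas}\label{slemmas}

The first lemma shows that infinitely many cyclic summands of maximal order make a large part of the form irrelevant.

\begin{lemma}\label{liso}
Let $T$ be a countable abelian group with $p^nT=0$, and let $N$ be a subgroup with $p^{n-1}N$ infinite. Let $b,b'$ be forms on $T$ such that
\begin{enumerate}
\item[(a)] for each of them, no nonzero element of $T$ is orthogonal to $N$;
\item[(b)] they agree on $T[p^k]\times T[p^{n-k}]$ for $0<k<n$.
\end{enumerate}
Then there is an isometry $h:(T,b)\to(T,b')$ with $hx-x\in N$ for all $x\in T$. If the forms agree on a finite direct summand $A_0$ of $T$, then $h$ can be chosen to fix $A_0$ pointwise.
\end{lemma}

\begin{proof}
Call an injective homomorphism $h:A\to T$ \textit{admissible} if $A$ is a finite direct summand of $T$, $b'(hx,hy)=b(x,y)$ for $x,y\in A$, and
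\begin{equation}\label{eadm}
hx-x\in p^{n-k}N\qquad\text{for }x\in A[p^k],\ 1\le k\le n.
\end{equation}

The image of such a map is a direct summand. Indeed, if $x\in A$ has order $p$, then $x$ and $hx$ are nonzero and congruent modulo $p^{n-1}T$, so they have the same height in $T$. This is the height of $x$ in $A$, hence also that of $hx$ in $hA$. A bounded subgroup whose elements of order $p$ have the same height in it as in $T$ is pure, and is therefore a direct summand \cite[\S\S26, 27]{F}. It follows that $h^{-1}:hA\to T$ is admissible with $b$ and $b'$ interchanged.

We claim that $h$ has an admissible extension to any direct summand $A\oplus\langle x\rangle$ of $T$. Let $x$ have order $p^k$, and consider the character
\[
\lambda(a)=b(x,a)-b'(x,ha)
\]
of $A$. It vanishes on $A[p^{n-k}]$. This is trivial for $k=n$. For $k<n$ and $a\in A[p^{n-k}]$ we have $ha-a\in p^kN$, so $b'(x,ha)=b'(x,a)=b(x,a)$ by (b). Hence $\lambda=p^{n-k}\mu$ for some character $\mu$ of $A$.

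By (a), the characters $a\mapsto b'(t,ha)$, $t\in N$, separate the points of the finite group $A$, so they exhaust its character group. Thus the elements $t\in N$ which give $\mu$ form a coset of a subgroup of finite index in $N$. Since $p^{n-1}N$ is infinite, we can choose $t$ in this coset with $p^{k-1}x+p^{n-1}t\notin hA$.

Put $hx=x+p^{n-k}t$. This element has order $p^k$, and $\langle hx\rangle\cap hA=0$. So we obtain an injective extension of $h$, and it preserves the forms by the choice of $t$. If $p^jmx=0$ for an integer $m$ and $1\le j\le n$, then $p^{n-j}$ divides $mp^{n-k}$. This gives \eqref{eadm} and proves the claim.

A complement of $A$ in $T$ is a direct sum of cyclic groups. So finitely many such extensions bring any given element into the domain of $h$, and by symmetry the same holds for the image. Start with the identity on $A_0$, or on $0$, enumerate $T$, and enlarge the domain and the image alternately. The union of these maps is the required isometry.
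\end{proof}

\begin{corollary}\label{cstable}
Let $T=M\oplus F$ and $T'=M'\oplus F'$ be symplectic groups, where $F\cong F'\cong\ZZ_{p^n}^{(\infty)}$ as groups and $M=M_1\oplus\dots\oplus M_{n-1}$. Suppose that a group isomorphism $M\to M'$ preserves $p^{\max(k+l-n,\,0)}b$ on $M_k\times M_l$ for all $k,l$. Then $T$ and $T'$ are isometric.
\end{corollary}

\begin{proof}
Extend the isomorphism by any isomorphism $F\to F'$, so that both forms are defined on $T$. We apply Lemma \ref{liso} with $N=T$, and only need to check (b). We have $T[p^r]=M[p^r]\oplus p^{n-r}F$, and $p^{n-r}F$ is orthogonal to $T[p^{n-r}]$ for every form. Also
\[
M_k[p^r]\times M_l[p^{n-r}]=p^aM_k\times p^cM_l,\qquad\text{with } a+c\ge\max(k+l-n,0).
\]
So the forms agree on $T[p^r]\times T[p^{n-r}]$.
\end{proof}

The second lemma is the familiar splitting of an infinite matrix into its upper and lower triangular parts.

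\begin{lemma}\label{lsplit}
Let $X\times X'\to\FF_p$ and $Y'\times Y\to\FF_p$ be nondegenerate pairings of spaces of countable dimension. Every bilinear map $\delta:X\times Y\to\FF_p$ can be written as
\[
\delta(x,y)=\langle x,\psi y\rangle+\langle\vp x,y\rangle
\]
with linear maps $\psi:Y\to X'$ and $\vp:X\to Y'$.
\end{lemma}

\begin{proof}
Take dual bases $(x_j),(x_j')$ and $(y_k'),(y_k)$. Put $\psi y_k=\sum_{j\le k}\delta(x_j,y_k)x_j'$ and $\vp x_j=\sum_{k<j}\delta(x_j,y_k)y_k'$.
\end{proof}

\section{Gradings which are not Pauli}\label{sreal}

We complete the proof of Theorem \ref{treal}. In this section $R$ is infinite-dimensional and not Pauli.

\subsection{Case $\dim R_e=1$}\label{ssone}
For nonzero homogeneous $u,v$ we have $uvu^{-1}=\lambda v$ with $\lambda\in\R$. Some power of $u$ is a scalar, so $\lambda=\pm1$. Thus the square of every homogeneous element is central.

Suppose that $Z(R)=\R$. Then $G$ is an elementary abelian $2$-group, and the commutation signs define a symplectic form on it. A symplectic basis presents $R$ as an infinite tensor product of algebras generated by two anticommuting elements with squares $\pm1$. Each factor is equivalent to $M_2^{(4)}$ or $\HH^{(4)}$. By \cite[Section 2]{BZ16},
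\[
\HH^{(4)}\ot\HH^{(4)}\sim M_2^{(4)}\ot M_2^{(4)}.
\]
If there are only finitely many factors $\HH^{(4)}$, group the other factors in pairs and replace each pair by $\HH^{(4)}\ot\HH^{(4)}$. So we may assume that there are infinitely many factors $\HH^{(4)}$. Grouping all of these in pairs gives $R\sim\cD$.

Now suppose that $Z(R)=\R\oplus\R i$. Then $V=G/\langle f\rangle$ is a symplectic space over $\FF_2$, with a linear functional $\vp$ given by $g^2=f^{\vp(g)}$. Multiplying a homogeneous element by $i$ changes the sign of its square. Hence for every $v\in V$ there is a homogeneous element $u_v$, with degree in the coset $v$, such that $u_v^2=1$ if $\vp(v)=0$ and $u_v^2=i$ if $\vp(v)=1$.

Let $v$ run through a symplectic basis of $V$. The ordered square-free monomials in $i$ and the $u_v$ form a basis of $R$ with one element in each component. Their multiplication table is determined by the values of $\vp$ on the symplectic basis. So the triple $(V,b,\vp)$ determines $R$ up to equivalence.

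If $\vp=0$, we obtain (ii). If $\vp=b(\cdot,w)$ with $w\ne0$, choose a symplectic basis containing $w$. Then $\vp$ is nonzero on exactly one basis vector, and we obtain (iii).

If $\vp$ is not inner, extend the form to $V\oplus\FF_2z$ by $b(z,v)=\vp(v)$. No nonzero vector of this space is orthogonal to $V$. Given two such triples, identify their spaces $V$ by a linear isomorphism and apply Lemma \ref{liso} with $n=1$, $N=V$ and $A_0=\FF_2z$. The resulting isometry fixes $z$ and preserves $V$, so the triples are isomorphic. One such triple comes from $\cE$, and therefore $R\sim\cE$.

\subsection{Case $\dim R_e=4$}
By Subsection \ref{sstensor}, $R=R_e\ot S$, where $S$ is the centralizer of $R_e$. Since $S_e=\R$, the previous case gives (x)--(xiii).

\subsection{Case $\dim R_e=2$}
Write $R_e=\R\oplus\R J$ with $J^2=-1$. Every homogeneous element commutes or anticommutes with $J$. As $R$ is not Pauli, some nonzero homogeneous $x$ anticommutes with $J$.

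For every such $x$, the element $x^2$ is central. Indeed, let $a\ne0$ be homogeneous and commute with $J$. Then $xax^{-1}=\lambda a$ with $\lambda\in R_e$, so $x^2ax^{-2}=|\lambda|^2a$. A power of $x^2$ lies in $R_e$ and commutes with $a$, whence $|\lambda|=1$. These elements $a$ and $x$ generate $R$, which proves the assertion. Thus $x^2\in\R$ or $x^2\in\R i$.

Suppose that $x^2\in\R$ for some such $x$, and scale $x$ so that $x^2=\pm1$. Then $J$ and $x$ generate a quaternion algebra $A$, and $R=A\ot S$ with $S_e=\R$. Elements of degree $\deg x$ anticommute with $J$, so the supports of $A$ and $S$ intersect trivially and this is a tensor product of gradings. By Subsection \ref{ssone}, $S$ is one of (i)--(iv). In particular, it contains a homogeneous element $u$ with $u^2=-1$. Replacing $x$ by $xu$ if necessary and repeating the argument, we may assume $x^2=1$. Then $A\sim M_2^{(2)}$, and $R$ is one of (v)--(viii).

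Suppose instead that $x^2\in\R i$ for every such $x$, and choose one with $x^2=i$. Now $J$ and $x$ generate $A\sim M_2(\C,\ZZ_4)$, which is central simple over $Z(R)$. So $R=A\ot_{Z(R)}S$ with $S_e=\R$. If $u\in S$ is homogeneous, then $xu$ anticommutes with $J$. Hence $iu^2=(xu)^2\in\R i$, that is, $u^2\in\R$. By Subsection \ref{ssone}, $S=Z(R)\ot S'$ with $S'\sim\cD$. The supports of $A$ and $S$ intersect in $\langle f\rangle$, and $f$ is not in the support of $S'$. Therefore $R=A\ot S'$ is of type (ix). Theorem \ref{treal} is proved.

\begin{remark}
The three algebras involving $\cE$ are not tensor products of finite-dimensional graded algebras. In such a product almost all factors would have centre and identity component $\R$, and hence elementary abelian support. The functional $\vp$ of Section \ref{smain} would vanish on the orthogonal complement of a finite nondegenerate subspace, so it would be inner.
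\end{remark}

\begin{remark}
Neither finiteness assumption in Theorem \ref{treal} can be dropped. Without local finiteness, the $\ZZ^2$-graded quantum tori with $xy=qyx$, $q>1$, are simple and pairwise inequivalent. In each uncountable dimension $\kappa$ there are $2^\kappa$ non-isometric nondegenerate alternating spaces over $\FF_2$ \cite{H}. For a basis of such a space, take generators with square $1$ which commute or anticommute as the form prescribes. This gives $2^\kappa$ inequivalent simple, locally finite graded division algebras with $R_e=\R$.
\end{remark}

\section{Pauli gradings}\label{spauli}

\begin{lemma}\label{ltop}
Let $T$ be a symplectic group with $p^nT=0$ and $p^{n-1}T$ finite. Then $T\cong H_n^{(h)}\perp T'$ with $h$ finite and $p^{n-1}T'=0$.
\end{lemma}

\begin{proof}
If $p^{n-1}b(x,T)=0$, then $p^{n-1}x=0$. So $b_n$ is nondegenerate on $M_n/pM_n$. It follows that the radical of $b$ on the finite group $M_n$ has no element of order $p$. Thus $M_n$ is nondegenerate, $M_n\cong H_n^{(h)}$, and we take $T'=M_n^\perp\cong T/M_n$.
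\end{proof}

\subsection{Case $p^3T=0$}\label{ssp3}
To finish the proof of Theorem \ref{tpauli}, we bring a symplectic group $T$ with $p^3T=0$ to the form \eqref{enormal}, subject to \eqref{econv}.

If $pT=0$, then $T\cong H_1^{(h_1)}$. Let $p^2T=0$. If $pT$ is finite, Lemma \ref{ltop} reduces us to the previous case. Otherwise $T=M_1\oplus M_2$ with $M_2$ of infinite rank. The space $M_1$ is the orthogonal sum of some $H_1^{(h_1)}$ and its radical, say of dimension $m_1$. By Corollary \ref{cstable} with $n=2$, the group $T$ is isometric to $H_1^{(h_1)}\perp B_1^{(m_1)}$ if $m_1\ne0$, and to $H_1^{(h_1)}\perp H_2^{(\infty)}$ if $m_1=0$.

By Lemma \ref{ltop} again, it remains to treat $T=M_1\oplus M_2\oplus M_3$ with $M_3$ of infinite rank. The restriction of $b$ to $M_1\times M_2$ induces a pairing $\gamma:U_1\times U_2\to\FF_p$. Isomorphisms between spaces $U_2$ lift to the free $\ZZ_{p^2}$-modules $M_2$. So, by Corollary \ref{cstable}, the isomorphism class of the datum
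\[
(U_1,b_1;\ U_2,b_2;\ \gamma)
\]
determines $T$ up to isometry.

Let $\vp:U_1\to U_2$ and $\psi:U_2\to U_1$ be any linear maps. The formulas $x\mapsto x+p\vp(x)$ on $M_1$ and $y\mapsto y+\psi(y)$ on $M_2$ define an automorphism of the group $M_1\oplus M_2$. Replacing $M_1$ and $M_2$ by their images leaves $b_1,b_2$ unchanged and replaces $\gamma$ by
\begin{equation}\label{emove}
\gamma(x,y)+b_1(x,\psi y)+b_2(\vp x,y).
\end{equation}

Let $K_k\subset Q_k$ be the kernels of $c_1=\gamma|_{Q_1\times Q_2}$. For $k=1,2$ choose decompositions
\[
Q_k=K_k\oplus S_k,\qquad U_k=N_k\oplus Q_k.
\]
Then $b_k$ is nondegenerate on $N_k$, and $\gamma$ is nondegenerate on $S_1\times S_2$. We simplify $\gamma$ in three steps. Each map $\vp$ or $\psi$ used below is extended by zero on the other summands, so that \eqref{emove} changes only the block under consideration.

\smallskip
\textit{Step 1.} By Lemma \ref{lsplit}, on $N_1\times S_2$ we can write
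\[
-\gamma(x,y)=b_1(x,\psi y)+\gamma(\sigma x,y),\qquad \psi:S_2\to N_1,\quad\sigma:N_1\to S_1 .
\]
Apply \eqref{emove} with this $\psi$ and replace $N_1$ by $(1+\sigma)N_1$. Now $\gamma(N_1,S_2)=0$. In the same way we arrange $\gamma(S_1,N_2)=0$, which does not affect the block $N_1\times S_2$.

\smallskip
\textit{Step 2.} Let $K_2^0$ consist of those $y\in K_2$ for which the functional $\gamma(\cdot,y)$ on $N_1$ is inner, and write $K_2=K_2^0\oplus L_2$. A suitable $\psi:K_2^0\to N_1$ makes $\gamma(N_1,K_2^0)=0$.

Suppose that $L_2\ne0$, so that $N_1$ is infinite. Give $L_2\oplus N_1$ the form which is zero on $L_2$, equals $b_1$ on $N_1$, and equals $\gamma$ on $N_1\times L_2$. By the choice of $L_2$, no nonzero vector is orthogonal to $N_1$. Compare it with the form of $L_2^{[1]}=L_2\oplus F$, built from the zero form on $L_2$, after identifying $F$ with $N_1$ linearly. Lemma \ref{liso} with $n=1$ gives an isometry $h:L_2^{[1]}\to L_2\oplus N_1$ such that $hF=N_1$ and $hy=y+\psi y$ for $y\in L_2$, where $\psi:L_2\to N_1$. Apply \eqref{emove} with this $\psi$. The part $(N_1,L_2)$ of the datum is now a direct sum of $\dim L_2$ copies of the datum of $B_5$.

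Symmetrically, we obtain $K_1=K_1^0\oplus L_1$ with $\gamma(K_1^0,N_2)=0$. If $L_1\ne0$, the part $(L_1,N_2)$ becomes a direct sum of $\dim L_1$ copies of the datum of $B_1$.

\smallskip
\textit{Step 3.} By Lemma \ref{lsplit}, suitable maps $\psi:N_2\to N_1$ and $\vp:N_1\to N_2$ make $\gamma(N_1,N_2)=0$.

\smallskip
The datum is now the direct sum of its parts
\[
(L_1,N_2),\qquad(K_1^0,0),\qquad(0,K_2^0),\qquad(S_1,S_2),\qquad(N_1,L_2).
\]
The first is a sum of copies of the datum of $B_1$, or of $H_2$ if $L_1=0$. The last is a sum of copies of the datum of $B_5$, or of $H_1$ if $L_2=0$. The middle three are sums of copies of the data of $B_2$, $B_3$ and $B_4$; for $B_4$ use dual bases of $S_1$ and $S_2$.

Form the corresponding orthogonal sum of blocks, and add $H_3^{(\infty)}$ if none of $B_2,\ldots,B_5$ occurs. This group satisfies \eqref{econv}, has $M_3$ of infinite rank, and has the same datum as $T$. So it is isometric to $T$, and Theorem \ref{tpauli} is proved.

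\subsection{Supports of arbitrary exponent}
We prove Theorem \ref{tsupp}. The properties used below to distinguish forms do not depend on the sign of $b$. By \eqref{eequiv} we may therefore assume that $T$ is a $p$-group and work up to isometry.

A symplectic $p$-group is a direct sum of cyclic groups by Subsection \ref{ssulm}. If $\sum_{l\ge k}r_l<\infty$, repeated use of Lemma \ref{ltop} shows that $r_k$ is even. Conversely, let $T$ satisfy these conditions. If $T$ is finite, it has exactly one symplectic structure up to isometry, a sum of groups $H_k$.

Let $T$ be infinite and bounded, and let $n$ be the largest index with $r_n=\infty$. Let $T_0$ be the orthogonal sum of the groups $H_k^{(r_k/2)}$, $k>n$, and put $M=\bigoplus_{k<n}\ZZ_{p^k}^{(r_k)}$. For every form on $M$, the symplectic group $T_0\perp M^{[n]}$ has underlying group $T$. By Lemma \ref{ltop} and Corollary \ref{cstable}, every symplectic structure on $T$ arises in this way.

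If $M$ is cyclic or zero, its only form is zero, and the structure is unique. Otherwise take basis elements $z_1,z_2$ of $M$ with $o(z_1)\le o(z_2)$. The zero form on $M$ gives $b(T[p],T[p^{n-1}])=0$, whereas a form with $b(z_1,z_2)=1/o(z_1)$ does not. So the structure is not unique.

Finally, let $T=\bigoplus_{j\ge1}\langle z_j\rangle$ be unbounded, with all $z_j\neq0$, and put $q=\max(o(z_1),o(z_2))$. Choose pairwise disjoint infinite sets of indices $C_j$ such that $o(z_l)\ge q\,o(z_j)$ for $l\in C_j$. None of them contains $1$ or $2$. For $\ve\in\{0,1\}$ define a form by
\[
b(z_1,z_2)=\ve/p,\qquad b(z_j,z_l)=1/o(z_j)\quad(l\in C_j),
\]
with all other pairs of generators orthogonal.

Let $t=\sum a_kz_k$ with $a_jz_j\ne0$. There is $l\in C_j$ such that $C_l$ contains none of the finitely many indices occurring in $t$. Then $b(t,z_l)=a_j/o(z_j)\ne0$, so $b$ is nondegenerate. For $l\in C_j$ we have $\langle z_l\rangle[q]\subset o(z_j)\langle z_l\rangle$. Hence $b(T[q],T[q])=0$ exactly when $\ve=0$. This gives two inequivalent structures and completes the proof.

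\section{Exponents $p^4$ and $p^5$}\label{ssharp}

In this section we prove Theorem \ref{tsharp}.

\subsection{Case $p^4T=0$}
Let $T$ be a symplectic $p$-group. The space $W=Q_2$ is paired with $Q_1$ by $c_1$ and with $Q_3$ by $c_2$. For a subspace $X\subset W$ and $\ve=1,2$, let $\cl_\ve X\subset W$ be its double annihilator with respect to $c_\ve$. Define an ascending chain, indexed by ordinals, by
\[
W_0=0,\qquad W_{\xi+1}=\cl_1W_\xi+\cl_2W_\xi,
\]
with unions at limit ordinals. Put
\[
d_\xi(T)=\dim\,(\cl_1W_\xi\cap\cl_2W_\xi)/W_\xi .
\]
These numbers are invariants of the equivalence class of $P(T)$, and they are additive over orthogonal sums. Since $W$ is countable, only countably many of them are nonzero.

We realize them using trees of decreasing sequences, like those which define Walker's groups \cite{W}. Let $L$ be a countable linear order. The tree $\Theta_L$ consists of a root and all sequences
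\[
v=(\ve;\,a_1,j_1,\ldots,a_k,j_k),\qquad k\ge1,
\]
where $\ve\in\{1,2\}$, $a_1>\dots>a_k$ in $L$, and $j_1,\ldots,j_k\in\NN$. The parent $v^-$ of $v$ is obtained by deleting the last pair, and is the root if $k=1$. The \textit{colour} of $v$ is $\ve$ for odd $k$ and $3-\ve$ for even $k$.

Let $M$ have a basis consisting of an element $w_v$ of order $p^2$ for each vertex and an element $u_v$ for each vertex other than the root. The order of $u_v$ is $p$ if $v$ has colour $1$, and $p^3$ if $v$ has colour $2$. For $v$ of colour $\ve$ put
\[
b(u_v,w_v)=b(u_v,w_{v^-})=1/p^{\ve},
\]
with all other pairs of generators orthogonal. Set $T_L=M^{[4]}$.

\begin{proposition}\label{ptree}
For a countable ordinal $\alpha$ we have $d_\alpha(T_\alpha)=1$, and $d_\xi(T_\alpha)=0$ for $\xi\ne\alpha$.
\end{proposition}

\begin{proof}
Here $b_1=b_2=b_3=0$, so $W$ has the basis $(w_v)$. Let $w_v^*$ be the coordinate functionals. The functionals on $W$ supplied by $c_\ve$ are spanned by the elements $\ell_v=w_v^*+w_{v^-}^*$, where $v$ has colour $\ve$.

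Give the root the rank $\rho=\alpha$, and give any other vertex $v$ the rank $\rho(v)=a_k$. We show by induction that $W_\xi$ is spanned by the $w_v$ with $\rho(v)<\xi$. The initial and limit steps are clear. Assume the assertion for $\xi$.

An \textit{$\ve$-star} consists of a centre $s$, which is the root or a vertex of colour $3-\ve$, and its children of colour $\ve$. These children have ranks below $\rho(s)$, and each such rank occurs infinitely often. The $\ve$-stars partition the tree, and each $\ell_v$ of colour $\ve$ is supported on one of them. So $\cl_\ve W_\xi$ can be computed star by star.

If $\rho(s)\le\xi$, then $w_v\in W_\xi$ for all children $v$ in the star. No nonzero combination of the corresponding $\ell_v$ annihilates $W_\xi$, so the closure contains the span of the whole star.

If $\rho(s)>\xi$, the part of the annihilator of $W_\xi$ belonging to this star is spanned by the infinitely many $\ell_v$ with $\rho(v)\ge\xi$. A vector of finite support killed by all of them has zero coordinates at $s$ and at all these $v$. So the closure adds nothing in this star.

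Therefore $\cl_\ve W_\xi$ is spanned by $W_\xi$ and the vectors $w_s$, where $s$ is the centre of an $\ve$-star and $\rho(s)=\xi$. Every vertex is a centre for at least one value of $\ve$, which completes the induction. Only the root is a centre for both values, which gives the formula for $d_\xi$.
\end{proof}

Given countably many symplectic $p$-groups, there is a countable ordinal $\alpha$ such that $d_\alpha$ vanishes on all of them, hence on all orthogonal sums of their copies. Since $d_\alpha(T_\alpha)=1$, part (1) of Theorem \ref{tsharp} follows.

For each nonempty set $I$ of positive integers, take the orthogonal sum of the $T_\alpha$, $\alpha\in I$. Its underlying group is the one named in part (2), and its invariants $d_\xi$ determine $I$. This gives $2^{\aleph_0}$ inequivalent Pauli algebras.

For the rest of part (2) we use two classical results. By L\'opez-Escobar's theorem \cite[Theorem 16.8]{Ke}, an isomorphism-invariant Borel set of linear orders on $\NN$ is defined by a sentence of $L_{\omega_1\omega}$. By a theorem of Karp \cite{Kar}, for each such sentence there is a countably infinite ordinal $\delta$ such that the sentence has the same truth value in $\delta$ and in $\delta\cdot A$, for every linear order $A$ with a least element. Here $\delta\cdot A$ is the sum of copies of $\delta$ indexed by $A$.

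The explicit construction $L\mapsto T_L$ is Borel and respects isomorphism. Suppose that equivalence on $\cS(p^4)$ were Borel. Then
\[
\{L\mid P(T_L)\not\sim P(T_{L+L})\}
\]
would be an invariant Borel set of linear orders on $\NN$. It contains all the well-orders, by Proposition \ref{ptree}. So it would contain an order $L$ of type $\delta\cdot(1+\QQ)$. But $1+\QQ+1+\QQ\cong1+\QQ$, so $L+L\cong L$, a contradiction.

\subsection{Case $p^5T=0$}
Consider pairs $(Y,\theta)$, where $Y$ is a countably infinite $\FF_p$-space and $\theta$ is an endomorphism of $Y$. Laskowski and Ulrich proved that isomorphism of such pairs is Borel complete \cite[Corollary 1.8]{LU}. We encode them in $\cS(p^5)$.

Choose a basis of $Y$, and let $\tY$ be the free $\ZZ_{p^2}$-module on this basis, with the zero form. Write $\tY^{[2]}=\tY\oplus N$ and denote its form by $s$. Put $\bN=N/pN$, and let $\bs$ be the $\FF_p$-valued form induced by $ps$ on $Y\oplus\bN$. By construction, $\bN$ is symplectic and
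\begin{equation}\label{enotinner}
\text{the functional $\bs(y,\cdot)$ on $\bN$ is not inner for any nonzero }y\in Y.
\end{equation}

Let $M=M_1\oplus M_2\oplus M_3\oplus M_4$, where $M_1$ is a copy of $\bN$ and $M_2=\tY\oplus N$. For $k=3,4$, let $M_k$ be a free $\ZZ_{p^k}$-module with an identification $M_k/p^2M_k=N$. We use the letters
\[
t\in M_1,\qquad y\in\tY,\qquad u\in N\subset M_2,\qquad v\in M_3,\qquad w\in M_4 .
\]
As arguments of $s$, $\bs$ or $\theta$, they stand for their natural images. Choose a form $b$ on $M$ with
\begin{equation}\label{efive}
\begin{gathered}
b(t,u)=\bs(t,u),\qquad b(y,u)=\bs(y,u),\qquad b(v,u)=s(v,u),\\
p\,b(y,w)=\bs(\theta y,w),\qquad p^2\,b(v,w)=\bs(v,w),
\end{gathered}
\end{equation}
and with all other products within and between the five summands equal to zero. The equations in the second line can be solved on pairs of basis elements. Put $T(Y,\theta)=M^{[5]}=M\oplus F$.

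All choices can be made by taking the least possible element in a fixed enumeration, so this construction is a Borel map. The following proposition therefore proves part (3) of Theorem \ref{tsharp}.

\begin{proposition}
The algebras $P(T(Y,\theta))$ and $P(T(Y',\theta'))$ are equivalent if and only if $(Y,\theta)\cong(Y',\theta')$.
\end{proposition}

\begin{proof}
We first recover $(Y,\theta)$ from $T=T(Y,\theta)$. The forms $b_1,\ldots,b_4$ vanish, so $c_2$ and $c_3$ are defined on the whole spaces $U_2=Y\oplus\bN$ and $U_3=U_4=\bN$. They are
\[
c_2(y+u,v)=\bs(u,v),\qquad c_3(v,w)=\bs(v,w).
\]
Thus $Y$ is the kernel of $c_2$ in $U_2$. The identification of $U_2/Y$ with $U_4$ is also intrinsic: $u$ corresponds to $w$ if $c_2(u,\cdot)=-c_3(\cdot,w)$. The inner functionals on this space $\bN$ are those of the form $c_3(v,\cdot)$. Let $\Omega$ be the quotient of the full dual space of $\bN$ by the inner functionals.

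An element of $T[p^2]$ whose class lies in $Y$ has the form
\[
x=y+t+pv+x_0,\qquad x_0\in pM_2+p^2M_4+p^3F.
\]
Since $b_2=b_4=0$, the element $x_0$ is orthogonal to $T[p^2]$, and $px_0$ is orthogonal to $T[p^4]$. By \eqref{efive}, the functionals $b(x,\cdot)$ on $T[p^2]$ and $p\,b(x,\cdot)$ on $T[p^4]$ factor through $U_2/Y$ and $U_4$, respectively. There they equal
\[
\bs(y+t+v,\cdot)\qquad\text{and}\qquad\bs(\theta y+v,\cdot).
\]
Their classes in $\Omega$ depend only on the class of $x$ in $Y$. We obtain intrinsically defined linear maps $\lambda,\mu:Y\to\Omega$ with $\mu=\lambda\theta$. By \eqref{enotinner}, $\lambda$ is injective, so these maps determine $\theta$. Replacing $b$ by $-b$ changes the signs of both maps and gives the same $\theta$. By \eqref{eequiv}, equivalent algebras come from isomorphic pairs.

Conversely, let the pairs be isomorphic, and lift the isomorphism to the modules $\tY$. We may then regard both constructions as made on the same groups and with the same $\theta$, from two forms $s,s'$ on $\tY\oplus N$. Denote the resulting forms on $M$ by $b,b'$.

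The module $\tY\oplus N$ is free over $\ZZ_{p^2}$, so its elements of order $p$ are mutually orthogonal for any form. Lemma \ref{liso} with $n=2$ gives an isometry $h$ from $s$ to $s'$ which is the identity modulo $N$. The restriction of $h$ to $N$ induces an automorphism of $M_1$ and lifts to automorphisms of $M_3$ and $M_4$. Pull $b'$ back along these maps, together with $h|_N$ on $N$ and the identity on $\tY$. We may now assume that
\[
s'|_{N\times N}=s|_{N\times N},\qquad s'(y,u)=s(y+\chi y,u),
\]
where $\chi y=h^{-1}y-y\in N$. We also write $\chi$ for the induced map $Y\to\bN$.

For each basis element $y$ of $\tY$, choose $v_y\in M_3$ with image $\chi\theta y$ in $\bN$, and put $t_y=\chi y-\chi\theta y\in M_1$. Let $g$ be the automorphism of $M$ which sends each such $y$ to $y+t_y+pv_y$ and fixes $M_1$, $N$, $M_3$ and $M_4$ pointwise. By \eqref{efive},
\begin{align*}
b(gy,u)&=\bs(y+\chi y,u)=b'(y,u),\\
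p\,b(gy,w)&=\bs(\theta y+\chi\theta y,w)=p\,b'(y,w).
\end{align*}
The subgroup $M_1+\tY+M_3$ is invariant under $g$, and both forms vanish on it. On $M_1+N+M_3+M_4$ the forms $b$ and $b'$ can differ only in the block $M_3\times M_4$, where $p^2b=p^2b'$. Thus $g:(M,b')\to(M,b)$ satisfies the hypothesis of Corollary \ref{cstable} with $n=5$, and the two symplectic groups are isometric.
\end{proof}

\end{document}
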